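# Quantum probes of static Einstein-scalar singularities in 2+1 dimensions: a sharp bound on the potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gurtug, Mazharimousavi and Halilsoy argued that the naked singularity of one Einstein-scalar solution in 2+1 dimensions remains singular for Klein-Gordon and Dirac probes. We decide this question for all static, circularly symmetric timelike singularities sourced by scalar fields with $V\ge -V_*e^{\sqrt2|\phi|}$, together with any matter obeying the dominant energy condition. No asymptotic form of the solution is assumed. Every such singularity is quantum singular for Klein-Gordon fields. Dirac fields heal exactly the conical points of angle at most $2\pi$. We count the singular modes and show that the exponent $\sqrt2$ cannot be raised. For steeper exponential potentials, only boost-invariant solutions can be healed by Klein-Gordon fields. We also show that the original singularity persists under all bounded static deformations, without symmetry.

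## I. INTRODUCTION

Since the discovery of the BTZ black hole [1], gravity in 2+1 dimensions has served as a setting in which questions about singularities can be answered exactly. One such question is whether quantum test fields evolve uniquely where classical particles do not. Following Wald [2], Horowitz and Marolf (HM) [3] call a static spacetime *quantum regular* if the spatial operator of the field is essentially self-adjoint, and *quantum singular* otherwise.

The criterion has been applied to cones [4–6], to the BTZ family [7] and to several matter-coupled solutions [8–10]. Gurtug, Mazharimousavi and Halilsoy [11] treated the potential $V_0e^{-\alpha\phi}$ at $\alpha^2=2$. From approximate solutions of the radial equations, they concluded that the naked singularity is quantum singular for both spins. They attributed the contrast with the Schmidt-Singleton (SS) solution [10,12] to a faster divergence of the curvature.

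The closest general results assume the form of the singularity. Blau, Frank and Weiss [13] showed that spherical power-law singularities obeying the strict dominant energy condition (DEC) are singular for scalar probes. In holography, the normalizability of fluctuations at Einstein-dilaton singularities was studied in [14,15]. Kiritsis and Penín [16] recently extended this work to curved slices and blackening functions, taking the potential and the metric functions to be asymptotically exponential in $\phi$. In 2+1 dimensions these works single out $\alpha^2=2$, the confinement bound, and $\alpha^2=8/3$, the computability bound.

Our aim is to remove the assumption on the asymptotic form. We use only a lower bound on the potential. We allow any number of scalar fields and additional matter, and we treat both spins at every mass. The solution of [11] turns out to lie exactly at the edge of the range in which the conclusion is universal.

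The paper is organized as follows. Section II describes the solutions. Section III obtains the key estimate from the focusing of light rays. Section IV contains the quantum analysis and Theorems 1–4. Section V concludes.

## II. THE SOLUTIONS IN BRIEF

We use the normalization of [11],

$$I=\int\sqrt{-g}\,\Big(R-\tfrac12|\nabla\phi|^2-V(\phi)\Big)d^3x+I_{\rm matter}.\tag{1}$$

The field $\phi$ may take values in any connected Riemannian target, and $|\phi|$ is its distance from a fixed point. A cosmological constant is included in $V$.

Near an end at finite tortoise distance, a static circularly symmetric metric reads

$$ds^2=N(x)^2(-dt^2+dx^2)+r(x)^2d\theta^2,\qquad 0<x\le x_0,\tag{2}$$

with $N,r$ smooth and positive, $\theta$ of period $2\pi$, and $\phi=\phi(x)$. A prime denotes $d/dx$. The derivative of $r$ with respect to proper distance is $r_s=r'/N$. Throughout, $K$ and $c$ are positive constants that may change from line to line.

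Let $\rho,p_r,p_\theta$ be the orthonormal components of the Einstein tensor, and put $S=r'/N^2$. Then

$$S'=-r(\rho+p_r),\qquad r''=-N^2r(\rho-p_r),\qquad \big(r\,[\ln(N/r)]'\big)'=N^2r(\rho+p_\theta).\tag{3}$$

We assume that the additional matter obeys the DEC. It follows that

$$\rho+p_r\ge\frac{|\phi'|^2}{2N^2},\qquad \rho-p_r\ge V(\phi).\tag{4}$$

Without additional matter these are equalities, and $\rho+p_\theta=0$. Our main hypothesis is

$$V(\phi)\ge -V_*\,e^{\sqrt2|\phi|}\quad\text{for some constant }V_*>0.\tag{5}$$

The family considered in [11] (see also [17]) has $V=V_0e^{-\alpha\phi}$. In terms of the areal radius, and after rescaling $t$, it is

$$N^2=r^kg,\qquad r'=g=b-\frac{V_0\,r^{2-k}}{2-k},\qquad \phi=\alpha\ln r,\tag{6}$$

where $k=\alpha^2/2\ne2$, $b=4C/(2+\alpha^2)^2$, and $C$ is the integration constant of [11]. The case probed there is $\alpha^2=2$, $C>0$, $V_0<0$, which satisfies (5). Setting $C=0$ in that case gives the SS solution.

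## III. GEODESIC MOTION OF A MASSLESS PARTICLE

### A. Null radial geodesics

A radial light ray has $dx/dt=\pm1$ and affine parameter $d\lambda=N^2dx$. We call $x=0$ a **timelike singularity** if

$$\int_0^{x_0}N^2dx<\infty .\tag{7}$$

Light then reaches it in finite Killing time and at finite affine parameter. The curvature need not diverge, so conical points are included. Condition (7) is assumed for the metric (2) from now on.

By (3) and (4), $S=dr/d\lambda$ is nonincreasing in $x$. Hence $r$ is a positive concave function of $\lambda$ on a finite interval, and it has a finite limit $r(0)\ge0$. We call the singularity *central* if $r(0)=0$. In that case concavity allows us to shrink $x_0$ so that $S\ge c>0$ on $(0,x_0]$.

### B. Focusing and the growth of the scalar field

Consider a central singularity. The first relations in (3) and (4) give

$$\Big(-\frac{S'}{S}\Big)\frac{r'}{r}\ge\frac{|\phi'|^2}{2}.$$

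For any $\beta,\tau>0$, the arithmetic-geometric mean inequality yields

$$\beta|\phi'|\le-\tau\frac{S'}{S}+\frac{\beta^2}{2\tau}\frac{r'}{r}.$$

Integrating from $x$ to $x_0$, we obtain

$$e^{\beta|\phi|}\le K\,S^{\tau}\,r^{-\beta^2/2\tau}.\tag{8}$$

With $\beta=\sqrt2$ and $\tau=1$, hypothesis (5) therefore implies

$$V\ge-K\,S/r.\tag{9}$$

Here $S/r$ is the expansion of the outgoing rays. The scalar field cannot make the potential very negative without focusing light by a comparable amount.

Define

$$\eta(x)=\int_x^{x_0}\frac Nr\,dx=\int_x^{x_0}\frac{r'}{r\,r_s}\,dx .$$

**Lemma 1.** *At a central singularity where (9) holds:*

1. *$r''\le K_1r'$ for some constant $K_1>0$, and $r'\ge c$.*
2. *The limit $a=\lim_{x\to0}r_s$ exists in $(0,\infty]$, and $\eta/\ln(1/r)\to1/a$.*
3. *If $a<\infty$, then $cx\le r\le Kx$, $N$ has a finite positive limit, and $a\eta\ge\ln(1/x)-K$.*

*Proof.* Equations (3), (4) and (9) give $r''\le K_1N^2S=K_1r'$. Thus $r'e^{-K_1x}$ is positive and nonincreasing, which proves (1).

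The same monotonicity holds for $S$, and hence for the product $r'e^{-K_1x}S=r_s^2e^{-K_1x}$. So $a$ exists and $r_s\le ae^{K_1x/2}$. The limit in (2) follows from the second expression for $\eta$.

If $a<\infty$, both $r'$ and $S$ have finite positive limits, and so does $N^2=r'/S$. In particular $xr'/r$ is bounded, and

$$a\eta\ge\int_x^{x_0}\Big(1-\frac{K_1x}{2}\Big)\frac{r'}{r}\,dx\ge\ln\frac1x-K.\qquad\blacksquare$$

When $a<\infty$ we call the singularity *conical*. Its angle is $2\pi a$.

## IV. QUANTUM PROBE OF THE NAKED SINGULARITIES

For a minimally coupled Klein-Gordon field of mass $m\ge0$, the mode $e^{in\theta}$ is governed by

$$A_n\psi=\frac{-(r\psi')'+q\psi}{r},\qquad q=\frac{(n^2+m^2r^2)N^2}{r},\tag{10}$$

on $L^2(r\,dx)$. For a Dirac field, rescaling the spinor by $(Nr)^{1/2}$ gives

$$H_j=\begin{pmatrix}mN&-\partial_x+jN/r\\ \partial_x+jN/r&-mN\end{pmatrix}\tag{11}$$

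on $L^2(dx;\mathbb C^2)$. We take $j\in\mathbb Z+\frac12$, the spin structure that extends over a disk.

We use Weyl's alternative [18]. A mode is *limit circle* (LC) at an end if all solutions of its zero-energy equation are square integrable there. Otherwise it is *limit point* (LP). The type does not depend on the energy or on a bounded change of the potential.

One LC mode makes the spacetime quantum singular, whatever the geometry away from the singularity. Indeed, two independent solutions, cut off away from $x=0$, lie in the domain of the adjoint and have a nonzero boundary form. If the whole spacetime is circularly symmetric and its other end is LP, both deficiency indices equal the number of LC modes. We say that a field *heals* the singularity if all its modes are LP there.

Three elementary facts will be needed.

* If $r(0)>0$, then (7) makes all coefficients in (10) and (11) integrable. Every mode is then LC.
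* Put $y=\int_x^{x_0}dx/r$. Since $q\ge0$, every Klein-Gordon mode has a solution $\psi\ge1+y$. So all modes are LP if $y\notin L^2(r\,dx)$.
* An end at infinite tortoise distance is LP for both fields. For (10), take $\psi\ge1+|y|$ and use $(\int dx)^2\le\int r\psi^2dx\int dx/(r\psi^2)$, where the last factor is finite. For (11), two square-integrable solutions cannot have a constant nonzero Wronskian on an infinite interval.

In subsections A and B the singularity is central and (9) holds.

### A. Klein-Gordon fields

#### 1. The case $|n|<a$

Choose $\gamma$ with $|n|/a<\gamma<1$, and set $\Psi=r^{-\gamma}$. By Lemma 1,

$$(r\Psi')'\ge\frac{r'^2}{r}\Big(\gamma^2-\gamma K_1\frac r{r'}\Big)\Psi,\qquad q=\frac{r'^2}{r}\,\frac{n^2+m^2r^2}{r_s^2}.$$

As $x\to0$ we have $r/r'\to0$, while the last fraction tends to $n^2/a^2<\gamma^2$. Hence $(r\Psi')'\ge q\Psi$ on some interval $(0,x_1]$.

Let $\psi$ solve $(r\psi')'=q\psi$ with $\psi(x_1)=\Psi(x_1)$, and with $\psi'(x_1)$ equal to either $0$ or $\Psi'(x_1)$. These two solutions are independent. Both are positive on $(0,x_1]$ because $q\ge0$.

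The function $W=r(\Psi'\psi-\Psi\psi')$ satisfies $W'\ge0$ and $W(x_1)\le0$. Therefore $(\Psi/\psi)'\le0$, and $\psi\le\Psi$ on $(0,x_1]$. Since $r'\ge c$,

$$\int_0\psi^2r\,dx\le c^{-1}\int_0r^{1-2\gamma}dr<\infty .$$

The mode is LC.

#### 2. The case $|n|\ge a$

Now $a$ is finite. Take the solution with $\psi(x_0)=1$ and $\psi'(x_0)=-1$, and put $F=-r\psi\psi'$. Then

$$-F'=r\psi'^2+q\psi^2\ge2|n|\frac NrF .$$

By Lemma 1, $F\ge c\,e^{2|n|\eta}\ge c\,x^{-2}$. It follows that $-(\psi^2)'=2F/r\ge c\,x^{-3}$, so $\psi^2\ge c\,x^{-2}$ near zero. The integral $\int_0\psi^2r\,dx$ diverges, and the mode is LP.

### B. Dirac fields

At zero energy, (11) becomes

$$u'=-\frac{jN}{r}u+mNv,\qquad v'=\frac{jN}{r}v+mNu .$$

By (7), $N$ is integrable. Gronwall's inequality then bounds every real solution by $u^2+v^2\le Ke^{2|j|\eta}$.

For a lower bound, let $j>0$. The mass cancels in

$$(u^2-v^2)'=-\frac{2jN}{r}(u^2+v^2)\le-\frac{2jN}{r}(u^2-v^2).$$

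The solution with $(u,v)=(1,0)$ at $x_0$ therefore obeys $u^2\ge e^{2j\eta}$. For $j<0$, exchange $u$ and $v$. Using only (7), we have shown that

$$\text{the mode $j$ is LC}\iff\int_0e^{2|j|\eta}dx<\infty .\tag{12}$$

#### 1. The case $2|j|<a$

Lemma 1 gives $e^{2|j|\eta}\le Kr^{-\gamma}$ for some $\gamma<1$, and $r\ge cx$. The mode is LC.

#### 2. The case $2|j|\ge a$

Lemma 1 gives $e^{2|j|\eta}\ge c/x$. The mode is LP.

Together these four cases prove the main result.

**Theorem 1.** *Consider a static, circularly symmetric solution with scalar fields satisfying (5) and any additional matter obeying the DEC. At a central timelike singularity, $a=\lim r_s\in(0,\infty]$ exists. For every probe mass,*

$$\boxed{\ \text{Klein-Gordon mode $n$ is LC}\iff|n|<a,\qquad \text{Dirac mode $j$ is LC}\iff2|j|<a.\ }$$

*At a noncentral timelike singularity every mode is LC.*

*Consequently, every timelike singularity is quantum singular for Klein-Gordon fields. Dirac fields heal it if and only if it is conical with angle at most $2\pi$. If it is not conical, both operators have infinite deficiency indices.*

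For exact cones this count is known [4–6]. The theorem shows that the same count governs every singularity in the class.

### C. Steeper potentials

Now remove the additional matter, and replace (5) by

$$|V(\phi)|\le Ke^{\beta|\phi|}\quad\text{for some }\beta>0,\text{ however large}.\tag{13}$$

The last equation in (3) integrates to

$$N=c_0\,r\,e^{My},\tag{14}$$

with constants $c_0>0$ and $M$. In the variable $y$ we have $|dx|=r\,dy$ and $\eta=\int_0^yN\,dy$. The Klein-Gordon equation becomes

$$\psi_{yy}=(n^2+m^2r^2)N^2\psi .\tag{15}$$

If $y$ stays bounded, then $\eta$ and all solutions of (15) are bounded, and every mode is LC. So assume that the singularity is central and that $y\to\infty$. Put $w=\ln[r(x_0)/r]$, so that $w_y=r'=SN^2$.

We first note a sufficient condition for all modes of both fields to be LC:

$$N\to0\quad\text{and}\quad r\le Ke^{-\varepsilon y}\ \text{ for some }\varepsilon>0.\tag{16}$$

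Under (16), solutions of (15) are $O(e^{\delta y})$ for every $\delta>0$, and $\eta=o(y)$. Both $\int\psi^2r^2dy$ and the integral in (12) then converge.

#### 1. The case $M>0$

Equation (14) gives

$$(N^{-2})_y=2S-2MN^{-2}.$$

Since $S$ increases to a limit $S_\infty\le\infty$, this linear equation implies $N^{-2}\to S_\infty/M$. Thus $N$ is bounded and $r\le Ke^{-My}$.

If $S_\infty=\infty$, then (16) holds. If $S_\infty<\infty$, then (8) with $\tau=\beta^2/2$ gives $|V|\le K/r$, which implies (9). Subsections A and B then apply, with the finite value $a=\lim SN$.

#### 2. The case $M<0$

Here $N\to0$ by (14), so only the decay of $r$ remains to be shown. Equation (3) gives $w_{yy}=N^2r^2V$. Using (8) with $\tau=1/2$, and $S=w_y/N^2$, we find

$$\big|(\sqrt{w_y})_y\big|\le KNr^{2-\beta^2}\le Ke^{-|M|y+\beta^2w}.\tag{17}$$

Set $\varepsilon=|M|/6\beta^2$. If $w\ge\varepsilon y$ for all large $y$, then (16) holds.

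Otherwise $w-2\varepsilon y$ is unbounded below, so it attains its running minimum at arbitrarily large $y_1$. At such a point $w\le2\varepsilon y_1$ and $w_y\le2\varepsilon$. As long as $w\le3\varepsilon y$, the right side of (17) is at most $Ke^{-|M|y/2}$. For large $y_1$ this keeps $w_y<3\varepsilon$, and so $w<3\varepsilon y$ persists for all $y\ge y_1$.

It follows that $\sqrt{w_y}$ converges exponentially fast. A zero limit would make $w$ bounded, contradicting $r\to0$. The limit is therefore positive, and (16) holds.

#### 3. The case $M=0$

Now $N=c_0r$, so the metric is invariant under local boosts in the $(t,\theta)$ plane. The function $\eta$ is bounded, and all Dirac modes are LC. Each $A_n$ differs by a bounded potential from the massless operator with $n=0$, whose zero-energy solutions are $1$ and $y$.

**Theorem 2.** *For a static, circularly symmetric Einstein-scalar solution satisfying (13), every timelike singularity is of one of the following kinds.*

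1. *All modes of both fields are LC.*
2. *It is conical, and the mode count of Theorem 1 holds.*
3. *The solution is boost invariant and all Dirac modes are LC. The Klein-Gordon modes are all LP if $\int_0y^2r\,dx=\infty$, and all LC otherwise.*

*In particular, Klein-Gordon fields can heal only boost-invariant solutions, and Dirac fields can heal only cones.*

### D. The exponential family and sharpness

For the family (6), a direct computation gives $M=(2-k)b/2$, $r_s^2=gr^{-k}$ and $d\lambda=r^kdr$. The table lists all cases with $\alpha\ne0$ that are static near $r=0$. Each entry holds for every mode and every mass.

| Parameters | Type of $r=0$ | Klein-Gordon | Dirac |
|---|---|---|---|
| $\alpha^2<4$, $C>0$ | timelike | LC | LC |
| $\alpha^2>4$, with $V_0>0$ or $V_0=0<C$ | timelike | LC | LC |
| $C=0$, $V_0<0$, $\alpha^2\le2$ | null | LP | LP |
| $C=0$, $V_0<0$, $2<\alpha^2\le8/3$ | timelike | LP | LC |
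| $C=0$, $V_0<0$, $8/3<\alpha^2<4$ | timelike | LC | LC |

In the first two rows $r_s\to\infty$. The first row follows from Theorem 2 because $M\ne0$. The second follows from Theorem 1 because $V\ge0$.

In the remaining rows $dx\propto r^{k-2}dr$. For $k\le1$ the singularity is at infinite tortoise distance. For $k>1$ we have $r\propto x^p$ with $p=2/(\alpha^2-2)>1$, and $y^2r\sim x^{2-p}$. This fails to be integrable exactly when $p\ge3$, which recovers the value $8/3$ of [14–16].

When $V_0<0$ and $2\le\alpha^2<4$, the end $r\to\infty$ is at infinite tortoise distance and is LP. Three consequences follow.

* The solution of [11] has deficiency indices $(1,1)$ in every mode of both fields.
* The SS solution is quantum regular for both fields, because its tortoise coordinate covers the whole line. This corrects the Klein-Gordon conclusion of [10].
* **The exponent in (5) is sharp.** Given $\beta>\sqrt2$, take $C=0$, $V_0<0$ and $2<\alpha^2\le\min(\beta^2,8/3)$. Then $V\ge-|V_0|e^{\beta|\phi|}$. The solution has a timelike curvature singularity, yet its Klein-Gordon operator is essentially self-adjoint.

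The DEC bound $p_r\le\rho$ on the additional matter is also sharp. In proper distance $s$, take $r=s^{\mu}$ and $N=s^{\nu}$. Then

$$s^2(\rho,p_r,p_\theta)=\big(\mu(1-\mu),\ \mu\nu,\ -\nu(1-\nu)\big).$$

Given $\delta>0$, choose $\mu=\delta/(1+\delta)$ and $\nu<1$ close to $1$. Then $|p_\theta|\le\rho$ and $0<p_r\le(1+\delta)\rho$. But $r\propto x^p$ with $p=\mu/(1-\nu)\ge3$, so Klein-Gordon fields heal this timelike singularity.

### E. Deformations without circular symmetry

Let $-N^2dt^2+h$ be any smooth static metric with an end $E=(0,x_0]\times S^1$. Now $N$ and $h$ may depend on $\theta$. Assume that, as quadratic forms and functions on $E$,

$$c\,h\le N^2dx^2+x^2d\theta^2\le Kh,\qquad c\,x^{\nu}\le N\le Kx^{\varepsilon},\qquad0<\varepsilon\le\nu<2.\tag{18}$$

No field equation or derivative bound is imposed. The first row of the table satisfies (18) with $\varepsilon=\nu=\alpha^2/4$. So does every static metric whose lapse and spatial metric stay within bounded factors of those of such a solution.

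#### 1. Klein-Gordon fields

The operator is $A=-N\nabla\!\cdot\!(N\nabla)+m^2N^2$ on $L^2(d\mu)$. Here $d\mu=dA_h/N$ is comparable to $x\,dx\,d\theta$, so $\mu(E)<\infty$. The quantity $|Dv|^2=N^2|\nabla v|_h^2$ is comparable to $v_x^2+N^2v_\theta^2/x^2$.

Let $v$ be Lipschitz with compact support in the interior of $E$. Put $P(\theta)=\int x|v_x|\,dx$ and $Q(x)=\int N|v_\theta|\,d\theta$. Then

$$x|v|\le P(\theta),\qquad\sup_\theta|v|\le K\big(x^{-\nu}Q(x)+x^{-1}\|P\|_1\big).$$

Since $\nu<2$, we can choose $p\in(4/3,2)$ with $\nu(p-1)/(2-p)<1$. Hölder's inequality gives

$$\int x|v|^p\,dx\,d\theta\le\|P\|_1\int\big(\sup_\theta|v|\big)^{p-1}dx\le K\big(\|P\|_1+\|Q\|_1\big)^p\le K\Big(\int|Dv|\,d\mu\Big)^p .$$

Substituting $v=|u|^{2/(2-p)}$ and applying the Cauchy-Schwarz inequality, we obtain

$$\|u\|_{\kappa}^2\le K\int|Du|^2d\mu,\qquad\kappa=\frac{2p}{2-p}>4.\tag{19}$$

Let $u$ be real, smooth and compactly supported in the interior of $E$. Write $\mu_\xi=\mu\{u>\xi\}$ for $\xi\ge0$. Pairing $Au$ with $(u-\xi)_+$ and using (19) gives

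$$\|(u-\xi)_+\|_\kappa\le K\|Au\|_2\,\mu_\xi^{1/2-1/\kappa}.$$

For $\xi'>\xi$ it follows that

$$\mu_{\xi'}\le\Big(\frac{K\|Au\|_2}{\xi'-\xi}\Big)^{\kappa}\mu_\xi^{\,\kappa/2-1}.$$

Stampacchia's lemma [19] states that such an inequality, with last exponent greater than one, forces $\mu_\xi=0$ once $\xi$ exceeds a fixed multiple of $\|Au\|_2$. Applying it to $\pm u$, we get

$$\sup|u|\le K\|Au\|_2.\tag{20}$$

Suppose that $A$ is essentially self-adjoint. Let $\chi(x)$ be a smooth cutoff equal to $1$ near $x=0$ and to $0$ near $x_0$. Both $\chi$ and $A\chi$ lie in $L^2$. Hence there are real test functions $u_i$ with $u_i\to\chi$ and $Au_i\to A\chi$ in $L^2$.

This sequence is also Cauchy in energy. Since $[A,\chi]$ has first order and compact support, $A(\chi u_i)$ is Cauchy in $L^2$. By (20), $\chi u_i\to\chi^2$ uniformly. This is impossible, because each $u_i$ vanishes near $x=0$.

#### 2. Dirac fields

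By uniformization, $E$ is conformal to $\{z_0<|z|\le1\}$ for some $z_0\ge0$. Any function equal to $1$ at $x_0$ and vanishing near $x=0$ satisfies

$$\int|\nabla u|_h^2\,dA_h\ge c\int d\theta\,\Big(\int_0^{x_0}\frac Nx\,dx\Big)^{-1}\ge c>0 .$$

On a punctured disk this conformally invariant energy can be made arbitrarily small. Hence $z_0>0$.

Write $h/N^2=\Omega^2|dz|^2$. The area of this metric is at most $K\int_0x^{1-\nu}dx<\infty$, so $\int\Omega\,d^2z<\infty$. By conformal covariance of the Dirac operator [20], the Hamiltonian is

$$H=-\frac{2i}{\Omega}\begin{pmatrix}0&\partial_z\\ \partial_{\bar z}&0\end{pmatrix}+mN\sigma_3\qquad\text{on }L^2(\Omega\,d^2z).$$

Let $\chi(|z|)$ be a smooth cutoff equal to $1$ near the inner circle and to $0$ near the outer one. For $l\in\mathbb Z$, the spinors $\Phi_l=\chi\,(z^l,0)$ and $\tilde\Phi_l=\chi\,(0,\bar z^{-l-1})$ are bounded. They lie in the domain of $H^*$, and

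$$\langle\tilde\Phi_{l'},H^*\Phi_l\rangle-\langle H^*\tilde\Phi_{l'},\Phi_l\rangle=-2i\int\partial_{\bar z}\big(\chi^2z^{l-l'-1}\big)\,d^2z=2\pi i\,\delta_{ll'}.$$

The boundary form thus has infinite rank. The other spin structure is treated by taking $l$ half-integer.

**Theorem 3.** *A static spacetime with an end satisfying (18) is quantum singular for Klein-Gordon and Dirac fields of every mass. In particular, the singularity of [11] persists under every bounded static deformation.*

### F. Higher dimensions

Replace the circle in (2) by a compact Einstein manifold of dimension $\ell=D-2$ with nonpositive scalar curvature, and put $\mathcal R=r^\ell$. The first two equations in (3) become

$$S'=-\frac r\ell(\rho+p_r),\qquad\mathcal R''\le-N^2\mathcal R(\rho-p_r).$$

A noncentral singularity is again a regular endpoint. At a central one, the argument of Section III B gives $e^{\sqrt{2/\ell}\,|\phi|}\le KS/r$. If $V\ge-V_*e^{\sqrt{2/\ell}\,|\phi|}$, it follows that $\mathcal R''\le K\mathcal R'$ and $\mathcal R'\ge c$.

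For the mode that is constant on the cross-section, repeat Section IV A 1 with $\mathcal R$ in place of $r$. Now $q=m^2N^2\mathcal R$, and

$$\frac{q\,\mathcal R}{\mathcal R'^2}=\frac{m^2r\,\mathcal R}{\ell S\,\mathcal R'}\to0 .$$

The comparison with $\mathcal R^{-1/2}$ therefore applies, and the mode is LC.

**Theorem 4.** *For these metrics in $D\ge3$ dimensions, suppose that $V\ge-V_*e^{\sqrt{2/(D-2)}\,|\phi|}$ and that any additional matter obeys the DEC. Then every timelike singularity is quantum singular for Klein-Gordon fields of every mass.*

The exponent is exactly the confinement bound of [14,16].

## V. CONCLUSION AND DISCUSSION

The quantum singularity found in [11] for one metric is shared by all static, circularly symmetric timelike singularities whose potential obeys (5), apart from the Dirac healing of cones with angle at most $2\pi$. The limiting slope of the circumference determines which modes need a boundary condition. The proof rests on the focusing estimate (8), which replaces the power-law and exponential ansätze of earlier work. The coupling $\alpha^2=2$ is the largest for which the Klein-Gordon statement holds universally.

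The analysis also explains the difference between the solution of [11] and the SS solution. A positive $C$ moves the singularity from infinite to finite tortoise distance. It is this change of causal type that destroys essential self-adjointness.

All probes here are minimally coupled test fields. Outside circular symmetry, Theorem 3 relies on the metric bounds (18). We have not shown that an energy condition alone suffices there.
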